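\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\risk}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\Vert#1\Vert}
\renewcommand{\hat}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The exact price of adaptation in statistical inverse problems\\ and the optimality of SOLIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
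We study the linear inverse problem $Y=Tf+\sigma Z$ with Gaussian white noise $Z$ when the smoothness of $f$ is unknown. For an arbitrary Hilbert--Schmidt operator $T$ and an arbitrary family of source conditions, we determine the price of adaptation up to absolute constants. The benchmark is the larger of the minimax risk and a squared detection radius given by a convex program. No estimator with small risk at the origin beats this benchmark asymptotically, and a single estimator attains it on all ellipsoids simultaneously, within a factor $2+o(1)$. We characterize the operators for which the factor can be reduced to $1+o(1)$. They include the mildly ill-posed problems and the severely ill-posed ones, with eigenvalues of order $k^{-a}\exp(-bk^\vartheta)$, for every $\vartheta>0$. We also prove that the parameter choice rule SOLIT of Li and Werner has the optimal adaptive rate for every $\vartheta>0$, provided the filter has sufficient qualification. This removes a logarithmic factor from their bound, lifts their restriction $\vartheta\le1/2$ and settles their conjecture.
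\end{abstract}

\section{Introduction}

This paper concerns the recovery of an element $f$ of a Hilbert space from data
\begin{equation}\label{e:model}
Y=Tf+\sigma Z .
\end{equation}
Here $T$ is a known injective Hilbert--Schmidt operator between infinite-dimensional separable Hilbert spaces, $Z$ is Gaussian white noise and $\sigma>0$ is known. Common estimators have the form $\hat f_\alpha=q_\alpha(T^*T)T^*Y$. The best regularization parameter $\alpha$ depends on the unknown smoothness of $f$, so one has to ask how much accuracy is necessarily lost by not knowing it, and which methods lose no more.

Building on Spokoiny and Willrich \cite{SW19}, Li and Werner \cite{LW23} introduced the Lepski\u\i-type rule SOLIT for choosing $\alpha$. They proved that it is rate optimal if the eigenvalues $\lambda_k$ of $T^*T$ decay polynomially. Now let $\lambda_k\asymp k^{-a}\exp(-bk^\vartheta)$, let $f$ obey a source condition with index function $x^\nu(-\log x)^{-\tau}$, and put $L=\log(1/\sigma^2)$. For $\vartheta\le1/2$, Theorem~4.3 of \cite{LW23} bounds the mean squared error of SOLIT by a multiple of
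\begin{equation}\label{e:old}
\bigl(\sigma^2L^{1/\vartheta}\bigr)^{\frac{2\nu}{2\nu+1}}L^{-\frac{2\tau}{2\nu+1}} .
\end{equation}
This exceeds the minimax rate by a power of $L$. Li and Werner conjectured that the rate of SOLIT is nevertheless adaptively optimal, and left the case $\vartheta>1/2$ open \cite[Remarks 4.4 and 4.5]{LW23}.

Earlier optimality results concern particular spectra. For polynomial decay, the minimax risk is attained adaptively, including its constant \cite{CT02}. For $\vartheta=1$, a logarithmic loss is unavoidable \cite{Ts00}, and Cavalier, Golubev, Lepski and Tsybakov \cite{CGLT04} constructed a sharp adaptive estimator for exponentially smooth solutions. Penalized empirical risk minimization was analyzed in \cite{Go04,CG06}, and for arbitrary spectra by Golubev \cite{Go10}. For the spectral cut-off, upper bounds of the same order as ours can be derived from \cite{Go10}. Its penalty is, however, infinite in infinite dimensions for the Tikhonov, Landweber and Showalter filters, and it is not accompanied by a lower bound for general spectra.

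We give a solution that needs no assumption on the decay of the eigenvalues. Let $\psi$ be the minimax risk on an ellipsoid, and consider estimators whose risk at $f=0$ is at most $e^{-\ell}\psi$. Adaptation to smoother classes always forces a constraint of this kind. We show that the smallest possible maximal risk is then governed by
\[
\Psi(\ell)=\max\{\psi,r(\ell)\},
\]
where $r(\ell)$ is the value of the convex program \eqref{e:r} below. Our results are as follows.
\begin{enumerate}
\item For every operator and every ellipsoid, $(1-o(1))\Psi(\ell)$ is a lower bound as $\ell\to\infty$ (Theorem~\ref{t:lower}). One estimator, which does not know the ellipsoid, achieves $(2+o(1))\Psi(\ell)$ on all of them (Theorem~\ref{t:upper}). This determines the price of adaptation over any family of source conditions up to absolute constants (Corollary~\ref{c:price}).
\item The factor $2$ can be replaced by $1$ if and only if the spectrum satisfies an explicit regularity condition (Theorems~\ref{t:upper} and~\ref{t:nec}). The condition holds for polynomial decay and for all $\vartheta>0$. For $\vartheta<1/2$ adaptation costs nothing, not even a constant factor. For $\vartheta>1/2$ the exact risk is the squared deterministic modulus of continuity at noise level $\sigma\sqrt{2\ell}$ (Corollary~\ref{c:const}).
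\item SOLIT, with unchanged thresholds, has the optimal adaptive rate for all $\vartheta>0$ (Theorem~\ref{t:solit}). For $\vartheta\le1$ this rate is
\begin{equation}\label{e:new}
\bigl(\sigma^2L^{\max\{1/\vartheta-1,\,1\}}\bigr)^{\frac{2\nu}{2\nu+1}}L^{-\frac{2\tau}{2\nu+1}} .
\end{equation}
So the conjectured optimality of SOLIT is true, but for $\nu>0$ the rate \eqref{e:old} is not the optimal one for any $\vartheta<1$. For $\vartheta>1$ we need twice the usual qualification, and for Tikhonov regularization this is necessary (Proposition~\ref{p:tik}).
\end{enumerate}

Several ingredients are classical. Doing well at one point is a constraint studied by Bickel \cite{Bi83}, and lower bounds by change of measure go back to Lepski\u\i\ \cite{Le90} and Brown and Low \cite{BL96}. The Gaussian priors and the linear filter in the appendix are Pinsker's \cite{Pi80}. Weighted $\chi^2$ tests and extremal problems like \eqref{e:r} come from minimax detection \cite{Er90,Er08,ISS12}. The monotone shrinkage in our estimator is due to Beran and D\"umbgen \cite{BD98}.

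Section~\ref{s:mm} introduces the benchmark and proves the lower bound. Section~\ref{s:solit} recalls SOLIT and gives an oracle inequality, from which Section~\ref{s:rates} derives the rates. Section~\ref{s:exact} treats general operators and exact constants, and Section~\ref{s:concl} concludes. Three auxiliary lemmas are proved in the appendix.

\section{Minimax optimality and adaptation}\label{s:mm}

\subsection{Setting}

Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the eigenvalues of $T^*T$, with orthonormal eigenvectors $e_k$, and identify $f$ with its coefficients $f_k$. In \eqref{e:model}, the variables
\[
y_k=\lambda_k^{-1}\langle Y,Te_k\rangle=f_k+\xi_k,\qquad \xi_k\sim\mathcal N(0,s_k)\text{ independent},\qquad s_k=\sigma^2/\lambda_k,
\]
are sufficient. Put $S_n=s_1+\dots+s_n$ and $s_0=S_0=0$. The \emph{effective dimension} $d_n=S_n/s_n$ does not depend on $\sigma$. Products of sequences are taken coordinatewise, and $f_{>n}$, $f_{\le n}$, $f_{(p,n]}$ denote restrictions. The letters $G,G_k$ stand for standard normal variables, $C$ for absolute constants and $C_\delta$ for constants depending only on $\delta$. Unless stated otherwise, $\lesssim$ and $\asymp$ hide constants independent of $\sigma$ and of running indices.

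The two standard examples are mild and severe ill-posedness:
\[
\text{(M)}\quad\lambda_k\asymp k^{-a},\ a>1;\qquad\qquad\text{(S)}\quad\lambda_k\asymp k^{-a}\exp(-bk^\vartheta),\ a\in\mathbb R,\ b,\vartheta>0 .
\]
Comparison with integrals, or with geometric series if $\vartheta\ge1$, gives
\begin{equation}\label{e:sums}
d_n\asymp n\ \text{ under (M)},\qquad d_n\asymp n^{(1-\vartheta)_+}\ \text{ under (S)},\qquad \sum_{k\ge n}\lambda_k\asymp d_n\lambda_n\ \text{ in both cases}.
\end{equation}

By an \emph{ellipsoid} we mean a set
\[
\W=\Bigl\{f:\sum_kf_k^2/A_k\le1\Bigr\},\qquad A_1\ge A_2\ge\dots>0,\quad A_k\to0 .
\]
Thus $\norm{f_{>n}}^2\le A_{n+1}$ on $\W$. For an index function $\varphi$ (continuous, increasing, vanishing only at $0$), the source set $\W_\varphi(\rho)=\{\varphi(T^*T)g:\norm g\le\rho\}$ is the ellipsoid with $A_k=\rho^2\varphi(\lambda_k)^2$. We write
\[
\risk(\hat f,f)=\E\norm{\hat f-f}^2,\qquad\risk(\hat f,\W)=\sup_{f\in\W}\risk(\hat f,f),\qquad\psi=\psi(\W)=\inf_{\hat f}\risk(\hat f,\W).
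\]
As in \cite{LW23}, the \emph{price of adaptation} over a family $\mathfrak W$ of ellipsoids is
\[
\varpi=\inf_{\hat f}\,\sup_{\W\in\mathfrak W}\ \risk(\hat f,\W)/\psi(\W),
\]
and $\varpi\psi(\W)$ is the adaptive minimax risk on $\W$.

\subsection{The benchmark}

Let $H(u)=\frac12(u-\log(1+u))$, the Kullback--Leibler divergence of $\mathcal N(0,1+u)$ from $\mathcal N(0,1)$. From $2H(u)=\int_0^ut(1+t)^{-1}dt$ we get, for $u\ge0$,
\begin{equation}\label{e:H}
H(u)\le\min\{u/2,u^2/4\},\qquad u^2\le4(1+u)H(u),\qquad u\le4H(u)+2\sqrt{H(u)}\le5H(u)+1 .
\end{equation}
For $\ell\ge0$, let $K(\ell)$ be the convex set of finitely supported sequences $t\ge0$ with $\sum_kH(t_k/s_k)\le\ell$. Define
\begin{gather}
r(\ell)=\sup\Bigl\{\sum_kt_k:\ t\in K(\ell),\ \sum_kt_k/A_k\le1\Bigr\},\label{e:r}\\
\Psi(\ell)=\max\{\psi,r(\ell)\},\qquad\Gamma(\ell)=\max_{n\ge1}\min\{A_n,S_n+\ell s_n\}.\notag
\end{gather}
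Informally, $r(\ell)$ is the largest energy of a signal in $\W$ that can escape all tests of $f=0$ at level $e^{-\ell}$. The functions $r,\Psi,\Gamma$ are nondecreasing and at most $A_1$. Multiplying $\ell$ by $c\ge1$ increases each of them by a factor of at most $c$; for $r$ this holds because $H(u/c)\le H(u)/c$. For finitely supported $g\ge0$ we also put
\[
c_g(\ell)=\sup_{t\in K(\ell)}\sum_kg_kt_k .
\]

\begin{lemma}[Basic bounds]\label{l:basic}
\begin{enumerate}
\item[(i)] $\psi\le S_n+A_{n+1}$ and $\Gamma(0)\le e\psi$. If $S_n\ge B\psi$ with $B\ge3$, then $A_n\le e^{2/B}\psi$.
\item[(ii)] $\max\{2\sqrt\ell\norm{gs}_2,\,2\ell\norm{gs}_\infty\}\le c_g(\ell)\le2\sqrt\ell\norm{gs}_2+4\ell\norm{gs}_\infty$.
\item[(iii)] $\min\{A_n,2\ell s_n\}\le r(\ell)\le A_{n+1}+2\sqrt{\ell s_nS_n}+4\ell s_n$.
\item[(iv)] The last $n\ge0$ with $S_n+\ell s_n\le\Gamma(\ell)$ satisfies $A_{n+1}\le\Gamma(\ell)$. Moreover,
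\[
\Gamma(\ell)/4\le\Psi(\ell)\le6\Gamma(\ell)\le17(1+\ell)\psi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The estimator $y_{\le n}$ gives the first bound. If $f_k=\pm\sqrt t$ with equal probabilities and $x=t/s_k$, the Bayes risk for this coordinate is, by Jensen's inequality,
\begin{equation}\label{e:two}
te^{-x/2}\,\E\bigl[1/\cosh(\sqrt xG)\bigr]\ge te^{-x}.
\end{equation}
For $u\le A_n$, independent signs with $t_k=us_k/S_n$, $k\le n$, define a prior on $\W$. Hence $\psi\ge ue^{-u/S_n}$. Take $u=\min\{A_n,S_n\}$ for the second claim. For the third take $u=\min\{A_n,2\psi\}$, which gives $u\le e^{2/B}\psi<2\psi$.

(ii) For the lower bounds use \eqref{e:H} with $t_k=2\sqrt\ell\,g_ks_k^2/\norm{gs}_2$, or with a single nonzero entry $t_k=2\ell s_k$. The upper bound follows from \eqref{e:H} and the Cauchy--Schwarz inequality.

(iii) Use a single nonzero entry for the lower bound, and (ii) with $g=\one_{[1,n]}$ for the upper bound.

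(iv) The first claim holds since $\min\{A_{n+1},S_{n+1}+\ell s_{n+1}\}\le\Gamma(\ell)$. For this $n$, (i) and (iii) give $\Psi(\ell)\le A_{n+1}+S_n+5\ell s_n\le6\Gamma(\ell)$. Finally $\Gamma(\ell)\le\Gamma(0)+r(\ell)\le4\Psi(\ell)$ and $\Gamma(\ell)\le(1+\ell)\Gamma(0)$.
\end{proof}

\subsection{A lower bound for arbitrary operators}

\begin{theorem}[Lower bound]\label{t:lower}
There are absolute constants $c,C>0$ with the following property. Let $T$, $\sigma$, $\W$ and $\epsilon>0$ be arbitrary, and put $\ell=\log_+(\psi/\epsilon)$. Every estimator with $\risk(\hat f,0)\le\epsilon$ satisfies
\[
\risk(\hat f,\W)\ge\max\{c,\,1-C\ell^{-1/6}\}\,\Psi(\ell).
\]
\end{theorem}

\begin{proof}
We always have $\risk(\hat f,\W)\ge\psi$. By Lemma~\ref{l:basic}(iv) we may therefore assume that $\ell$ exceeds a large absolute constant and that $r(\ell)>\psi$. Put $\delta=\ell^{-1/6}$, and let $t$ be feasible in \eqref{e:r} with $\varrho=\sum_kt_k>\psi$. Call $k$ \emph{heavy} if $t_k/A_k>\delta^3$, or $t_k>\delta^3\varrho$, or $H(t_k/s_k)>\delta^3\ell$, and \emph{light} otherwise. At most $3\sqrt\ell$ indices are heavy.

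Let $u_k=(1-\delta)t_k/s_k$. Consider the prior with $f_k=\sqrt{u_ks_k}$ for heavy $k$ and independent $f_k\sim\mathcal N(0,u_ks_k)$ for light $k$. Both $\sum_kf_k^2/A_k$ and $\norm f^2/\varrho$ have variance at most $2\delta^3$. Their means are at most $1-\delta$ and exactly $1-\delta$, respectively. So with probability at least $1-4\delta$,
\begin{equation}\label{e:good}
f\in\W\qquad\text{and}\qquad\norm f^2\ge(1-2\delta)\varrho .
\end{equation}

Let $\mathbb Q$ be the marginal law of $y$, let $\P_0$ be its law for $f=0$, and put $\Lambda=\log(d\mathbb Q/d\P_0)$. Under $\mathbb Q$, the coordinates contribute independently to $\Lambda$. A light one has mean $H(u_k)$ and variance $u_k^2/2$. A heavy one has mean $H(u_k)+\frac12\log(1+u_k)$ and variance $u_k$. We have $\sum_kH(u_k)\le(1-\delta)\ell$. By \eqref{e:H}, $u_k\le1+5\ell$ for all $k$ and $u_k\le1+5\sqrt\ell$ for light $k$. Thus
\begin{align*}
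\E_{\mathbb Q}\Lambda&\le(1-\delta)\ell+\tfrac32\sqrt\ell\log(2+5\ell)\le(1-3\delta/4)\ell,\\
\mathrm{Var}_{\mathbb Q}\Lambda&\le2(2+5\sqrt\ell)\ell+3\sqrt\ell(1+5\ell)\le C\ell^{3/2}.
\end{align*}
Chebyshev's inequality gives $\mathbb Q\{\Lambda>(1-\delta/2)\ell\}\le C\delta$. Changing measure on the complement and using Markov's inequality under $\P_0$, we obtain
\[
\mathbb Q\{\norm{\hat f}^2>\delta^2\varrho\}\le C\delta+e^{(1-\delta/2)\ell}\frac{\epsilon}{\delta^2\psi}=C\delta+\delta^{-2}e^{-\delta\ell/2}\le C\delta .
\]
Together with \eqref{e:good} this yields
\[
\risk(\hat f,\W)\ge\E\bigl[\norm{\hat f-f}^2\one\{f\in\W\}\bigr]\ge(1-C\delta)\bigl(\sqrt{1-2\delta}-\delta\bigr)^2\varrho .
\]
Now let $\varrho\uparrow r(\ell)$.
\end{proof}

\section{Filter-based regularization and SOLIT}\label{s:solit}

\subsection{Filters and the SOLIT rule}

We use the framework of \cite{LW23}. An \emph{ordered filter} is a family of functions $q_\alpha\ge0$ on $[0,\lambda_1]$, nonincreasing in $\alpha$, with $xq_\alpha(x)\le1$ and $\alpha q_\alpha(x)\le C_q$. An index function $\varphi$ is a \emph{qualification} of the filter if $\varphi(x)(1-xq_\alpha(x))\le C_\varphi\varphi(\alpha)$ for all $x$ and $\alpha$. Put $V(\alpha)=\sum_k\lambda_kq_\alpha(\lambda_k)^2$.

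Fix $\theta_1>1$ and candidates $\alpha_0>\alpha_1>\cdots$, independent of $\sigma$, with
\begin{equation}\label{e:grid}
V(\alpha_0)>0,\qquad V(\alpha_m)\ge\theta_1V(\alpha_{m-1}).
\end{equation}
With $h_m=(\lambda_kq_{\alpha_m}(\lambda_k))_k$ we have $\hat f_{\alpha_m}=h_my$ and $0\le h_m\le h_{m+1}\le1$. Let
\[
b_m=\norm{(1-h_m)f},\qquad v_m=\sigma^2V(\alpha_m),\qquad u_m=\norm{h_m^2s}_\infty,\qquad v_{m,n}=\E\norm{(h_n-h_m)\xi}^2,
\]
and let $m_{\max}$ be the first $m\ge1$ with $v_m\ge1$.

\begin{definition}[SOLIT \cite{LW23}]
Fix $\beta,\gamma>0$. For $m<n$, let $z_{m,n}$ be the number with
\[
\P\{\norm{(h_n-h_m)\xi}>z_{m,n}\}=(v_0/v_{m+1})^{2(1+\gamma)} .
\]
SOLIT selects $\hat\alpha=\alpha_{\hat m}$, where $\hat m$ is the smallest $m\le m_{\max}$ such that
\[
\norm{\hat f_{\alpha_m}-\hat f_{\alpha_n}}\le z_{m,n}+\beta\sqrt{v_{m,n}}\qquad\text{for all }m<n\le m_{\max}.
\]
\end{definition}

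\subsection{An oracle inequality}

The next proof follows the scheme of \cite{SW19}. The inequality in \cite[Theorem 3.4]{LW23} evaluates the logarithmic term at the index that balances bias and variance. Here that term stands inside the minimum, which is essential for $\vartheta>1/2$. No upper bound on $v_m/v_{m-1}$ is required.

\begin{theorem}[Oracle inequality]\label{t:oracle}
For every $T$, every ordered filter, all candidates satisfying \eqref{e:grid} and every $f$,
\[
\risk(\hat f_{\hat\alpha},f)\le C_1\min_{m\le m_{\max}}\Bigl\{b_m^2+v_m+u_m\log\frac{v_m}{v_0}\Bigr\}+\frac{2\sqrt{3m_{\max}}}{\theta_1^\gamma-1}\,v_0,
\]
where $C_1$ depends only on $\beta$, $\gamma$ and $\theta_1$.
\end{theorem}

\begin{proof}
Fix $m$. For $j<m$, Gaussian concentration gives $\P\{\norm{(h_m-h_j)\xi}>\sqrt{v_m}+\sqrt{2u_mx}\}\le e^{-x}$. Hence on $\{\hat m\le m\}$,
\[
\norm{\hat f_{\hat\alpha}-f}\le\norm{\hat f_{\alpha_m}-f}+(1+\beta)\sqrt{v_m}+\sqrt{4(1+\gamma)u_m\log(v_m/v_0)} .
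\]
On $\{\hat m=j\}$ with $j>m$, the squared error is at most $2b_m^2+2\norm{h_j\xi}^2$. Put $c_0=\beta(1-\theta_1^{-1/2})$. By \eqref{e:grid}, the indices $j$ with $c_0^2v_j<b_m^2$ satisfy $\sum_j\E\norm{h_j\xi}^2\le\theta_1(\theta_1-1)^{-1}c_0^{-2}b_m^2$. For any other $j>m$ and all $n\ge j$,
\[
\norm{(h_n-h_{j-1})f}\le b_m\le c_0\sqrt{v_j}\le\beta(\sqrt{v_n}-\sqrt{v_{j-1}})\le\beta\sqrt{v_{j-1,n}} .
\]
For such $j$, the event $\hat m=j$ implies $\norm{(h_n-h_{j-1})\xi}>z_{j-1,n}$ for some $n$. It thus has probability at most $m_{\max}(v_0/v_j)^{2(1+\gamma)}$. Since $\E\norm{h_j\xi}^4\le3v_j^2$, the Cauchy--Schwarz inequality gives
\[
\E\bigl[\norm{h_j\xi}^2\one\{\hat m=j\}\bigr]\le\sqrt{3m_{\max}}\,v_0\,\theta_1^{-j\gamma}.
\]
Summing over $j$ completes the proof.
\end{proof}

\section{Adaptive minimax rates via SOLIT}\label{s:rates}

Throughout this section, (M) or (S) holds and $\W=\W_\varphi(\rho)$, where
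\begin{equation}\label{e:phi}
\varphi(x)\asymp x^\nu(-\log x)^{-\tau}\quad(x\to0),\qquad\text{with }\nu>0,\ \tau\in\mathbb R\quad\text{or}\quad\nu=0,\ \tau>0 .
\end{equation}

\begin{assumption}[Candidates]\label{a:grid}
In addition to \eqref{e:grid}, one of the following holds.
\begin{enumerate}
\item[(i)] There is $\theta_2$ with $V(\alpha_m)\le\theta_2V(\alpha_{m-1})$ for all $m$.
\item[(ii)] (S) holds with $\vartheta>1$, the filter is the spectral cut-off, and $\alpha_m=\lambda_{k_0+m}$ for some $k_0$.
\end{enumerate}
\end{assumption}

Case (i) is the candidate assumption of \cite{LW23}. Case (ii) covers the situation in which they observed that (i) cannot be met. There \eqref{e:grid} holds for large $k_0$, because $\lambda_k/\lambda_{k+1}\to\infty$.

\begin{assumption}[Qualification]\label{a:qual}
The function $\varphi$ is a qualification. If (S) holds with $\vartheta>1$ and $\nu>0$, then also $x^{\nu_0}$ is a qualification, where either $\nu_0>2\nu$, or $\nu_0=2\nu$ and $\tau\le0$.
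\end{assumption}

The spectral cut-off and the Landweber and Showalter filters satisfy this for all $\nu$ and $\tau$.

\subsection{Rates for all degrees of ill-posedness}

\begin{theorem}[Optimality of SOLIT]\label{t:solit}
Let Assumptions~\ref{a:grid} and~\ref{a:qual} hold, and let $L=\log(1/\sigma^2)$. Then, as $\sigma\to0$,
\[
\risk(\hat f_{\hat\alpha},\W)\lesssim\Gamma(L).
\]
Conversely, for fixed $\kappa>0$, every estimator with $\risk(\hat f,0)\le\sigma^\kappa\psi$ satisfies $\risk(\hat f,\W)\gtrsim\Gamma(L)$.

Uniformly in $0\le\ell\le L$, we have $\Gamma(\ell)\asymp L^{-2\tau}$ if $\nu=0$, and for $\nu>0$
\[
\Gamma(\ell)\asymp
\begin{cases}
(\sigma^2)^{\frac{2\nu}{2\nu+1+1/a}}\,L^{-\frac{2\tau(1+1/a)}{2\nu+1+1/a}}&\text{under \textup{(M)}},\\[3pt]
\bigl(\sigma^2(L^{1/\vartheta-1}+\ell)\bigr)^{\frac{2\nu}{2\nu+1}}L^{-\frac{2\tau}{2\nu+1}}&\text{under \textup{(S)} with }\vartheta\le1,\\[3pt]
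\max_n\min\{\varphi(\lambda_n)^2,\ \sigma^2(1+\ell)/\lambda_n\}&\text{under \textup{(S)} with }\vartheta>1.
\end{cases}
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{t:lower} and Lemma~\ref{l:basic}(iv), since $\Gamma(\kappa L/2)\gtrsim\Gamma(L)$. The rest of the proof has three steps.

Step 1: the order of $\Gamma$. Let $\nu=0$. The first $n$ with $\lambda_n\le\sigma^2$ has $S_n\ge1$ and $A_n\asymp L^{-2\tau}$, so $\Gamma(0)\gtrsim L^{-2\tau}$. On the other hand, $A_n\lesssim L^{-2\tau}$ if $\lambda_n<\sqrt\sigma$. If $\lambda_n\ge\sqrt\sigma$, then $S_n\le\sigma\sum_k\lambda_k$ and so $S_n+Ls_n\lesssim\sigma L$.

Let $\nu>0$. For $\vartheta>1$ the formula holds because $d_n\asymp1$. In the other cases $\lambda_n\asymp\lambda_{n+1}$, so there is $n$ with $A_n\asymp S_n+\ell s_n$, and by monotonicity $\Gamma(\ell)$ has this common order. By \eqref{e:sums}, $\lambda=\lambda_n$ is determined by $\lambda^{2\nu+1}L^{-2\tau}\asymp\sigma^2(d_n+\ell)$, where $d_n\asymp\lambda^{-1/a}$ under (M) and $d_n\asymp L^{1/\vartheta-1}$ under (S). Solving for $\lambda$ gives the formulas.

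Step 2: preparations. By \eqref{e:grid}, $m_{\max}\lesssim L$. Also $\log(v_m/v_0)\lesssim L$ whenever $v_m<1$, and $\sigma^2\sqrt L\lesssim\Gamma(L)\to0$. By Theorem~\ref{t:oracle} it suffices to find $m$ with
\begin{equation}\label{e:goal}
\sup_{f\in\W}b_m^2+v_m+Lu_m\lesssim\Gamma(L);
\end{equation}
then $v_m<1$ and $m<m_{\max}$ for small $\sigma$. Let $n$ be the last index with $S_n+Ls_n\le\Gamma(L)$. Then $A_{n+1}\le\Gamma(L)$, so $n\to\infty$. Under Assumption~\ref{a:grid}(ii), the candidate $\alpha_m=\lambda_n$ satisfies \eqref{e:goal}.

Now suppose that Assumption~\ref{a:grid}(i) holds. We have $V\lesssim\bar V$, where $\bar V(\alpha)=\sum_k\min\{1/\lambda_k,\lambda_k/\alpha^2\}$ is finite and nonincreasing. In particular $\alpha_m\to0$. For small $\alpha^\circ>0$, the first $m$ with $\alpha_m\le\alpha^\circ$ satisfies
\begin{equation}\label{e:pick}
\sup_{f\in\W}b_m\lesssim\varphi(\alpha^\circ),\qquad u_m\le v_m\le\theta_2v_{m-1}\lesssim\sigma^2\bar V(\alpha^\circ).
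\end{equation}
If $\nu=0$, the choice $\alpha^\circ=\sqrt\sigma$ gives $v_m\lesssim\sigma$, and \eqref{e:goal} follows.

Step 3: the case $\nu>0$. Take $\alpha^\circ=\sqrt{\lambda_n\lambda_{n+1}}$. By \eqref{e:sums} and \eqref{e:pick}, $v_m\lesssim S_n$. It remains to show $b_m^2\lesssim A_{n+1}$ and $u_m\lesssim s_n$.

Suppose first that (M) holds or that $\vartheta\le1$. Then $\alpha^\circ\asymp\lambda_{n+1}$, which gives the bias bound. By \eqref{e:phi} and the qualification, there is a constant $B$ such that $xq_\alpha(x)\ge1/2$ for $x\ge B\alpha$ and small $\alpha$. Let $j$ be the last index with $\lambda_j\ge B\alpha_m$. Then $S_j\le4v_m\lesssim S_n$. This implies $s_j\lesssim s_n$, because $d_j\gtrsim d_n$ if $j>n$. Therefore $u_m\le C_q\sigma^2/\alpha_m\lesssim s_{j+1}\lesssim s_n$.

If $\vartheta>1$, then $u_m\le v_m\lesssim S_n\lesssim s_n$. For $k\le n$, Assumption~\ref{a:qual} gives
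\[
\bigl(1-\lambda_kq_{\alpha_m}(\lambda_k)\bigr)\varphi(\lambda_k)\lesssim(\alpha^\circ/\lambda_k)^{\nu_0}\varphi(\lambda_k)\le(\lambda_{n+1}/\lambda_k)^{\nu_0/2}\varphi(\lambda_k)\lesssim\varphi(\lambda_{n+1}).
\]
For $k>n$ the left side is trivially at most $\varphi(\lambda_{n+1})$. Hence $b_m^2\lesssim A_{n+1}$.
\end{proof}

\begin{remark}
We have $\psi\asymp\Gamma(0)$. So SOLIT is minimax optimal in order if $\nu=0$, if (M) holds, or if $\vartheta\le1/2$. Under (M) this recovers \cite[Theorem 4.1]{LW23} without its lower bound assumption on the variance.

Under (S), $\psi=\sigma^{4\nu/(2\nu+1)+o(1)}$. Hence the constraint at $f=0$ holds for every estimator that comes within a factor $\sigma^{-o(1)}$ of the minimax risk on a single class with larger $\nu$. This is the type of optimality known for $\vartheta=1$ from \cite{Ts00}. If $\mathfrak W$ contains $\W$ and such a smoother class, Corollary~\ref{c:price} applied to these two classes also gives $\Gamma(L)\lesssim\varpi\psi$. So SOLIT attains the adaptive minimax risk on $\W$ in the sense of \cite{LW23}.
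\end{remark}

\subsection{Early saturation of Tikhonov regularization}

The Tikhonov filter $q_\alpha(x)=1/(x+\alpha)$ has qualification $x$. For $\vartheta>1$, Theorem~\ref{t:solit} therefore covers it only up to $\nu=1/2$. This limitation is due to the filter and not to SOLIT.

\begin{prop}[Saturation]\label{p:tik}
Assume \textup{(S)} with $\vartheta>1$, and let $1/2<\nu\le1$. There is a sequence $\sigma\to0$ along which Tikhonov regularization, with any data-driven parameter $\tilde\alpha$, satisfies $\risk(\hat f_{\tilde\alpha},\W)/(L^p\,\Gamma(L))\to\infty$ for every $p$.
\end{prop}

\begin{proof}
Take $\sigma^2=\lambda_nA_{n+1}$, so that $s_n=A_{n+1}$ and $\Gamma(L)\lesssim Ls_n$. The ratio $B=\lambda_n/\lambda_{n+1}$ grows faster than every power of $L\asymp n^\vartheta$. Let $f=\sqrt{A_n}e_n$, so that $f_n^2\asymp B^{2\nu}s_n$. For $\alpha=t\lambda_n$, the errors in coordinates $n$ and $n+1$ are
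\[
(\xi_n-tf_n)/(1+t)\qquad\text{and}\qquad\xi_{n+1}/(1+tB).
\]
Consider the event $\{\xi_n\le0,\ \xi_{n+1}^2\ge Bs_n\}$, whose probability is a positive constant. On it, the first squared error is $\gtrsim B^{\nu-1/2}s_n$ for all $t\ge B^{-(2\nu+1)/4}$. The second obeys the same bound for all smaller $t$.
\end{proof}

\section{Exact adaptation for general operators}\label{s:exact}

\begin{definition}[Regular operators]
The operator $T$ is \emph{regular} if for every $M$ there is $D$ such that
\[
n<n',\quad S_{n'}\le MS_n,\quad d_{n'}\le M\qquad\Longrightarrow\qquad d_n\le D .
\]
\end{definition}

This excludes only abrupt drops of the effective dimension from a large value to a bounded one. It holds if $d_n$ is bounded or tends to infinity, and thus under (M) and (S).

\subsection{An estimator attaining the benchmark}

Fix an integer $J\ge20$, put $\delta=1/J$, and fix $\epsilon_0>0$. For each \emph{level} $m\ge m_0=J^{12}$ let $R_m=\epsilon_0e^m$, $x_m=(1+\delta)m$ and
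\begin{align*}
p_m&=\max\{n\ge0:\ S_n+ms_n\le\delta R_m\},\\
n_m&=\max\bigl(\{p_m\}\cup\{n\ge0:\ S_n\le R_m/\delta,\ s_n\le\delta^3R_m/m\}\bigr),\\
N_m&=\max\{n\ge0:\ S_n\le R_m/\delta^2,\ s_n\le\delta^{12}R_m\}.
\end{align*}
Then $p_m\le p_{m+1}\le N_m\le N_{m+1}$. Let $\G_m$ consist of the indicators of $(p_m,p_{m+1}]$ and of $(p_m,n_m]$, together with all sequences that vanish outside $(n_m,n_m+m^2]$ and are nonincreasing on this interval, with values in $\{0,\delta,2\delta,\dots,1\}$. Thus $|\G_m|\le2+(m^2+1)^J$. Level $m$ is \emph{accepted} if
\begin{equation}\label{e:test}
\sum_kg_k(y_k^2-s_k)\le(1+\delta)c_g(x_m)+\delta R_m\qquad\text{for all }g\in\G_m .
\end{equation}
In this section, $\hat m$ denotes the smallest $m\ge m_0$ such that all levels $j>m$ are accepted.

Let $\Hs_N$ be the set of nonincreasing sequences with values in $\{0,\delta^2,2\delta^2,\dots,1\}$ that vanish after index $N$. Our estimator is
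\begin{equation}\label{e:est}
\hat f=\hat hy,\qquad\hat h\in\operatorname*{arg\,min}_{h\in\Hs_{N_{\hat m}}}U(h),\qquad U(h)=\sum_k\bigl[(h_k^2-2h_k)y_k^2+2h_ks_k\bigr].
\end{equation}
So a Lepski\u\i-type rule selects a cut-off, and unbiased risk estimation selects a filter below it.

\begin{theorem}[Simultaneous upper bound]\label{t:upper}
Let $\kappa=2$ and $T$ be arbitrary, or let $\kappa=1$ and $T$ be regular. For every $\delta_0>0$ there is $\ell_0$ with the following property. For all $\sigma,\epsilon>0$, an estimator of the form \eqref{e:est} satisfies
\begin{equation}\label{e:upper}
\risk(\hat f,\W)\le(\kappa+\delta_0)\,\Psi(\ell+\ell_0)+\epsilon,\qquad\ell=\log_+\frac{\psi(\W)}\epsilon,
\end{equation}
for all ellipsoids $\W$ simultaneously. In particular, $\risk(\hat f,0)\le\epsilon$. The constant $\ell_0$ depends only on $\delta_0$ if $\kappa=2$, and on $\delta_0$ and $T$ if $\kappa=1$.
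\end{theorem}

\begin{proof}
Let $m_1\ge m_0$ be a large constant depending on $\delta$, and also on $T$ if $\kappa=1$. Fix $\W$ and $f\in\W$. Let $m$ be the smallest integer $\ge m_1$ with $\Psi(m)\le R_m$, and put $R=R_m$. Let $\bar m$ be the last $j$ with $R_j\le\delta^{-4}R$. We split the proof into five steps.

Step 1: the event $\hat m>\bar m$. Let $j>\bar m$. Since $j/m\le e^{(j-m)/4}=(R_j/R)^{1/4}$, Lemma~\ref{l:basic}(iv) gives
\[
\Gamma(j)\le4(j/m)R\le4\delta^3R_j\le\delta^2R_j/2 .
\]
By maximality of $p_j$, this forces $A_{p_j+1}\le\delta^2R_j/2$. Every $g\in\G_j$ vanishes on $[1,p_j]$, so $\sum_kg_kf_k^2\le\delta^2R_j/2$. By Lemma~\ref{l:test}(i), level $j$ is rejected with probability at most $2|\G_j|e^{-(1+\delta)j}$. In particular $\hat m$ is finite almost surely.

On $\{\hat m=j\}$, level $j$ is rejected. By Lemma~\ref{l:mod}, the loss is then at most $A_{p_j+1}+4S_{N_j}+2\norm{\xi_{\le N_j}}^2$, and this variable has $L^{3J}$-norm at most $C_\delta R_j$. As $(1+\delta)(1-\delta/3)\ge1+\delta/2$, H\"older's inequality yields
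\[
\E\bigl[\norm{\hat f-f}^2\one\{\hat m>\bar m\}\bigr]\le C_\delta\sum_j\epsilon_0e^j\bigl(j^{2J}e^{-(1+\delta)j}\bigr)^{1-\delta/3}\le C_\delta\epsilon_0 .
\]

Step 2: reduction to an oracle. Apply Lemma~\ref{l:mod} with $\bar N=N_{\bar m}$, for which $s_{\bar N}\le\delta^8R$ and $S_{\bar N}\le\delta^{-6}R$. On $\{\hat m\le\bar m\}$ we get
\[
\norm{\hat f-f}^2\le(1+C\delta)\,\mathcal O(N_{\hat m})+C\Xi,\qquad\mathcal O(N)=\min_{h\in\Hs_N}\risk(hy,f),\qquad\E\Xi\le4\delta R .
\]
In Steps 3 and 4 we show that
\begin{equation}\label{e:claim}
\mathcal O(N_{\hat m})\le\kappa\Psi(m)+C\delta R+\Delta\qquad\text{for some }\Delta\ge0\text{ with }\E\Delta\le C\delta R .
\end{equation}

Step 3: the event $\hat m\ge m$. Here $\mathcal O(N_{\hat m})\le\mathcal O(N)$ with $N=N_m$. If $S_{N+1}>R/\delta^2$, Lemma~\ref{l:pinsker} gives \eqref{e:claim}. Otherwise $s_{N+1}>\delta^{12}R\ge R/m$. Let $n\le N$ be the last index with $ms_n\le R$. Then $2ms_{n+1}>R\ge r(m)$, so Lemma~\ref{l:basic}(iii) gives $A_{N+1}\le A_{n+1}\le r(m)$. Now Lemma~\ref{l:pinsker} yields $\mathcal O(N)\le\psi+r(m)+C\delta R$, which is \eqref{e:claim} for $\kappa=2$.

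Let $T$ be regular. If $S_n>\delta R$, then $d_n>\delta m_1$, while $S_{N+1}\le\delta^{-3}S_n$ and $d_{N+1}\le\delta^{-14}$. For large $m_1$ this is impossible. So $S_n\le\delta R$, and $h=\one_{[1,n]}$ gives $\mathcal O(N)\le r(m)+\delta R$.

Step 4: the event $\hat m<m$. Write $p=p_m$, $n=n_m$ and $\hat p=p_{\hat m+1}\le\min\{p,N_{\hat m}\}$. The filter $\one_{[1,\hat p]}$ shows that
\[
\mathcal O(N_{\hat m})\le\delta R+\norm{f_{(\hat p,p]}}^2+\norm{f_{(p,n]}}^2+\norm{f_{>n}}^2 .
\]
We bound the three norms in turn.

For $\hat m<j<m$ and $g=\one_{(p_j,p_{j+1}]}$, Lemma~\ref{l:basic}(ii) gives $c_g(x_j)\le S_{p_{j+1}}+5x_js_{p_{j+1}}\le6\delta R_{j+1}$. Level $j$ is accepted, so $\norm{y_{(p_j,p_{j+1}]}}^2\le C\delta R_j$. Summing over $j$,
\[
\norm{f_{(\hat p,p]}}^2\le C\delta R+2\norm{\xi_{\le p}}^2,\qquad\text{where }\E\norm{\xi_{\le p}}^2\le\delta R .
\]

Level $m$ is accepted as well. By Lemma~\ref{l:test}(ii), every fixed $g\in\G_m$ therefore satisfies
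\begin{equation}\label{e:acc}
(1-\delta)\sum_kg_kf_k^2\le(1+\delta)c_g(x_m)+\delta R+\Delta_g,\qquad\E\Delta_g\le2\delta c_g(x_m).
\end{equation}
If $n>p$, then $S_n\le R/\delta$ and $s_n\le\delta^3R/m$, so $c_g(x_m)\le C\delta R$ for $g=\one_{(p,n]}$. Hence $\norm{f_{(p,n]}}^2\le C\delta R+2\Delta_g$.

It remains to treat $f_{>n}$. If $S_{n+1}>R/\delta$, then $\norm{f_{>n}}^2\le A_{n+1}\le e^{2\delta}\psi$ by Lemma~\ref{l:basic}(i). Otherwise $s_k>\delta^3R/m$ for all $k>n$. Take $\mu$ from Lemma~\ref{l:test}(iii) with $x=x_m$. For $k>n$ let $g_k$ be $(1-\mu/A_k)_+$, rounded down to a multiple of $\delta$, and let $g_k=0$ for $k\le n$. If $g_{n+m^2}>0$, then $g'=\delta\one_{(n,n+m^2]}\le g$, and Lemma~\ref{l:basic}(ii) would give
\[
(1+\delta)R\ge r(x_m)\ge c_{g'}(x_m)\ge2\delta^4\sqrt m\,R\ge2R .
\]
Therefore $g\in\G_m$ and $c_g(x_m)\le r(x_m)-\mu$. Since $f\in\W$, we also have $\sum_kg_kf_k^2\ge(1-\delta)\norm{f_{>n}}^2-\mu$. Inserting both bounds into \eqref{e:acc} gives
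\[
(1-\delta)^2\norm{f_{>n}}^2\le(1+\delta)^2r(m)+\delta R+\Delta_g,\qquad\E\Delta_g\le C\delta R .
\]
This proves \eqref{e:claim}.

Step 5: conclusion. We have shown that $\risk(\hat f,\W)\le\kappa\Psi(m)+C\delta R+C_\delta\epsilon_0$. Choose $C'\ge\max\{1,C_\delta\}$, depending on $\delta$ and $m_1$, so that this is at most $C'\epsilon_0$ whenever $m=m_1$. Put $\epsilon_0=\epsilon/C'$ and $\ell_0=\log C'$. Then \eqref{e:upper} holds if $m=m_1$.

If $m>m_1$, minimality of $m$ gives $R\le e\Psi(m)\le50(1+m)\psi$. Thus $m-\log(50(1+m))\le\ell+\ell_0$, and $m\le(1+\delta)(\ell+\ell_0)$ if $m_1$ is large. Consequently
\[
\risk(\hat f,\W)\le(\kappa+C\delta)\Psi(\ell+\ell_0)+\epsilon,
\]
and it suffices to choose $J$ with $C\delta\le\delta_0$. The bound at $f=0$ follows by letting $A_1\to0$.
\end{proof}

\begin{remark}
For $\epsilon\le\psi$, let $\psi_\epsilon$ be the minimax risk on $\W$ among estimators with $\risk(\hat f,0)\le\epsilon$. Theorems~\ref{t:lower} and~\ref{t:upper} show that, for every operator and with absolute constants,
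\[
\psi_\epsilon\asymp\max_n\min\{A_n,\ S_n+s_n\log(\psi/\epsilon)\}.
\]
For regular operators they show that $\psi_\epsilon=(1+o(1))\Psi(\ell)$ as $\ell=\log(\psi/\epsilon)\to\infty$, uniformly in $\sigma$ and $\W$. In both statements the estimator does not depend on $\W$.
\end{remark}

\subsection{Regularity is necessary}

\begin{theorem}[Failure of exact adaptation]\label{t:nec}
If $T$ is not regular, there is $\delta_0>0$ with the following property. For every $\ell_0$ and $\sigma$ there is $\epsilon>0$ such that no estimator satisfies \eqref{e:upper} with $\kappa=1$ for all ellipsoids.
\end{theorem}

\begin{proof}
There are $M\ge1$ and pairs $n<n'$ with $S_{n'}\le MS_n$, $d_{n'}\le M$ and $d_n$ arbitrarily large. Write $S=S_n$, $\omega=1/(M+1)$ and $\delta=\delta_0<1$. Put $\epsilon=Se^{-\sqrt{d_n}}$ and suppose that $\hat f$ satisfies \eqref{e:upper} with $\kappa=1$.

Define two ellipsoids $\W_0,\W_1$. Both have $A_k=A\ge S$ for $k\le n$ and $A_k\le\delta S$ for $k>n'$. For $n<k\le n'$, let $A_k=\delta S$ in $\W_0$ and $A_k=S$ in $\W_1$. The filters $\one_{[1,n]}$ and $\one_{[1,n]}+\omega\one_{(n,n']}$ show that
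\[
\psi(\W_0)\le(1+\delta)S,\qquad\psi(\W_1)\le(2-\omega+\delta)S .
\]
In both cases $\ell+\ell_0=o(d_n)$. For large $d_n$ we thus have $\epsilon\le\delta S$ and, by Lemma~\ref{l:basic}(iii), $r(\ell+\ell_0)\le A_{n+1}+\delta S$, uniformly in $A$. Let $\theta=\sqrt{(1-\delta)S}$. Since $A$ is arbitrary, every $f$ supported in $[1,n]$ satisfies
\[
\risk(\hat f,f)\le(1+C\delta)S,\qquad\risk(\hat f,f+\theta e_{n'})\le(2-\omega+C\delta)S .
\]

Average both bounds over a centered Gaussian prior for $f$, so wide that the Bayes risk for the first $n$ coordinates is at least $(1-\delta)S$. With $\E_0,\E_1$ denoting the two resulting marginal expectations,
\[
\E_0\hat f_{n'}^2\le C\delta S,\qquad\E_1(\hat f_{n'}-\theta)^2\le(1-\omega+C\delta)S .
\]
The likelihood ratio of the two marginals has second moment $\exp(\theta^2/s_{n'})\le e^M$ under $\E_0$. By the Cauchy--Schwarz inequality, $|\E_1\hat f_{n'}|\le\sqrt{C\delta e^MS}$. If $\delta$ is small in terms of $M$, it follows that $\E_1(\hat f_{n'}-\theta)^2\ge(1-\omega/2)S>(1-\omega+C\delta)S$, a contradiction.
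\end{proof}

If the eigenvalues are simple, every ellipsoid is a source set, so the obstruction already occurs for source conditions.

\subsection{The price of adaptation}

We will use the following consequence of Lemma~\ref{l:basic}(i) and (iii). If $B\ge3$ and $n\ge1$ is the last index with $S_n\le B\psi$, then
\begin{equation}\label{e:free}
\Psi(\ell)/\psi\le e^{2/B}+B\bigl(2\sqrt{\ell/d_n}+4\ell/d_n\bigr).
\end{equation}

\begin{cor}[Price of adaptation]\label{c:price}
Let $\mathfrak W$ be any family of ellipsoids with $\underline\psi=\inf_{\W\in\mathfrak W}\psi(\W)>0$, and put
\[
\ell_\W=\log\frac{\psi(\W)}{\underline\psi},\qquad\Pi=\sup_{\W\in\mathfrak W}\frac{\Psi_\W(\ell_\W)}{\psi(\W)} .
\]
For every $T$ and $\sigma$, we have $\Pi/C\le\varpi\le C\Pi$ with an absolute constant $C$. If $T$ is regular and $\Pi<\infty$, then $\varpi/\Pi\to1$ as $\sigma\to0$ in each of the following cases: \textup{(a)} $\Pi\to\infty$; \textup{(b)} $d_n\to\infty$ and $\underline\psi/\sigma^2\to\infty$.
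\end{cor}

\begin{proof}
Fix $0<\delta<1/4$ and apply Theorem~\ref{t:upper} with $\delta_0=\delta$ and $\epsilon=\delta\underline\psi$. Put $\ell_1=\ell_0+\log(1/\delta)$, let $\ell_2\ge\ell_1/\delta$ be a large constant, and let
\[
\Theta=\sup_{\W\in\mathfrak W}\Psi_\W(\ell_1+\ell_2)/\psi(\W)\le17(1+\ell_1+\ell_2).
\]
Distinguishing $\ell_\W\ge\ell_2$ from $\ell_\W<\ell_2$, we get
\[
\varpi\le(\kappa+\delta)\max\{(1+\delta)\Pi,\Theta\}+\delta .
\]

Conversely, let an estimator have maximal ratio $w$. All ellipsoids contain $0$, so its risk at $0$ is at most $w\underline\psi$. Let $\ell_\W\ge\ell_2$. If $w\ge17(1+\ell_\W)$, then $w\psi\ge\Psi(\ell_\W)$ by Lemma~\ref{l:basic}(iv). Otherwise $\ell_\W-\log w\ge(1-\delta)\ell_\W$ for large $\ell_2$, and Theorem~\ref{t:lower} gives $w\psi\ge(1-\delta)^2\Psi(\ell_\W)$. Hence
\[
(1-\delta)^2\Pi\le\max\{\varpi,\Theta\}.
\]
As $\varpi,\Pi\ge1$ and $\Theta$ is bounded, the first claim (take $\kappa=2$) and case (a) follow. In case (b), \eqref{e:free} shows that $\Theta\to1$.
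\end{proof}

\begin{cor}[Exact constants]\label{c:const}
Let $\W=\W_\varphi(\rho)$, with $\varphi$ as in \eqref{e:phi} and $\nu>0$. Let $\sigma\to0$ and $\ell\asymp L$.
\begin{enumerate}
\item[(i)] Under \textup{(M)}, or under \textup{(S)} with $\vartheta<1/2$, we have $\Psi(\ell)\sim\psi$.
\item[(ii)] Under \textup{(S)} with $\vartheta>1/2$, we have
\[
\Psi(\ell)\sim\Omega:=\sup\{\norm f^2:\ f\in\W,\ \norm{Tf}^2\le2\sigma^2\ell\}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Theorem~\ref{t:solit}, $\psi/\sigma^2$ exceeds a positive power of $1/\sigma$. By \eqref{e:sums}, the index $n$ in \eqref{e:free} then has $d_n/L\to\infty$. Let first $\sigma\to0$ and then $B\to\infty$.

(ii) The constraint reads $\sum_kf_k^2/s_k\le2\ell$. Since $H(u)\le u/2$, we have $\Omega\le r(\ell)$. Also $\Omega\ge\min\{A_k,2\ell s_k\}$ for all $k$. Fix $\delta\in(0,1)$ and let $n$ be the last index with $2\ell s_n\le\Omega/\delta$. Then $A_{n+1}\le\Omega$. Moreover $\log(1/\lambda_n)\lesssim L$, so $d_n=o(\ell)$ by \eqref{e:sums}, and $S_n=o(\Omega)$. Thus $\psi\le(1+o(1))\Omega$.

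There is $C_\delta$ with $u\le2(1+\delta)H(u)+C_\delta$ for all $u\ge0$. For $t$ feasible in \eqref{e:r}, put $t_k'=(t_k-C_\delta s_k)_+$ if $k\le n$ and $t_k'=t_k$ otherwise. Then
\[
\sum_kt_k'/s_k\le2(1+\delta)\ell+A_{n+1}/s_{n+1}\le2(1+2\delta)\ell .
\]
Hence $\sum_kt_k\le(1+2\delta)\Omega+C_\delta S_n$, and the claim follows.
\end{proof}

\begin{remark}
At $\vartheta=1/2$, the terms $\psi$ and $r(L)$ have the same order, and the exact risk is their maximum. For $\vartheta\le1$ and two classes with $0<\nu<\nu'$, Theorem~\ref{t:solit} and Corollary~\ref{c:price} give
\[
\varpi\asymp L^{(2-1/\vartheta)_+\,2\nu/(2\nu+1)} .
\]
Under (M) and for $\vartheta=1$, sharp adaptation was known from \cite{CT02} and \cite{CGLT04}. Theorem~\ref{t:upper} covers these two regimes and all other values of $\vartheta$ with one construction.
\end{remark}

\section{Conclusion and outlook}\label{s:concl}

In the white noise model, the only obstruction to rate adaptation over ellipsoids is the risk that the smoothest class allows at the origin. For regular operators the same holds for asymptotically exact constants. The loss sets in when the effective dimension drops below $\log(1/\sigma^2)$, which under (S) happens at $\vartheta=1/2$. SOLIT attains the resulting rates on both sides of this transition.

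Two questions remain open. For irregular operators we know that the best simultaneous factor lies in $(1,2]$, but we have not determined it. Also, the estimator \eqref{e:est} is a theoretical construction with very large constants, and it uses the singular value decomposition. We do not know whether a procedure as simple as SOLIT attains the exact benchmark.

\appendix

\section{Auxiliary results}

The notation is that of Section~\ref{s:exact}.

\begin{lemma}[Weighted $\chi^2$ tests]\label{l:test}
Let $x\ge\delta^{-2}$ and let $g$ be finitely supported with values in $[0,1]$. Put $c=c_g(x)$, $F=\sum_kg_kf_k^2$ and $Q=\sum_kg_k(y_k^2-s_k)$.
\begin{enumerate}
\item[(i)] $\P\{Q>(1+\delta)c+2F/\delta\}\le2e^{-x}$.
\item[(ii)] $(1-\delta)F\le Q+\Delta_g$ for a random variable $\Delta_g\ge0$ with $\E\Delta_g\le2\delta c$.
\item[(iii)] There is $\mu\ge0$, not depending on $g$, such that $c\le r(x)-\mu$ whenever $g_k\le(1-\mu/A_k)_+$ for all $k$.
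\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) we may assume $g\ne0$. Write $Q=F+X+\varsigma G$, where $X=\sum_kg_k(\xi_k^2-s_k)$ and $\varsigma G=2\sum_kg_kf_k\xi_k$. By Lemma~\ref{l:basic}(ii), $\varsigma^2\le4F\norm{gs}_\infty\le2Fc/x$.

(i) For $0<\theta<1/\norm{gs}_\infty$, put $w_k=\theta g_ks_k$ and $t_k=s_kw_k/(1-w_k)$. By continuity we can choose $\theta$ with $\sum_kH(t_k/s_k)=x$. Then
\[
\log\E e^{\theta X/2}=-\frac12\sum_k\bigl(w_k+\log(1-w_k)\bigr)=\frac\theta2\sum_kg_kt_k-x\le\frac{\theta c}2-x,
\]
so $\P\{X>c\}\le e^{-x}$. Moreover, $\varsigma G\le\varsigma\sqrt{2x}\le2\sqrt{Fc}\le\delta c+F/\delta$ with probability at least $1-e^{-x}$.

(ii) We have $|\varsigma G|\le\delta F+cG^2/(2\delta x)$ and $\E|X|\le\sqrt2\norm{gs}_2\le c/\sqrt{2x}$. Take $\Delta_g=|X|+cG^2/(2\delta x)$.

(iii) The function $u\mapsto\sup\{\sum_kt_k:t\in K(x),\ \sum_kt_k/A_k\le u\}$ is finite, nondecreasing and concave on $[0,\infty)$. Let $\mu\ge0$ be a supergradient at $u=1$. Then $\sum_k(1-\mu/A_k)t_k\le r(x)-\mu$ for all $t\in K(x)$. Apply this to the restriction of $t$ to the support of $g$.
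\end{proof}

The next lemma is a localized version of the argument in \cite{BD98}.

\begin{lemma}[Monotone shrinkage]\label{l:mod}
Let $\hat h$ minimize $U$ over $\Hs_N$. Then
\[
\norm{\hat hy-f}^2\le\norm{f_{>N}}^2+4S_N+2\norm{\xi_{\le N}}^2 .
\]
Moreover, for every $\bar N$ there is a random variable $\Xi\ge0$ with $\E\Xi\le3\sqrt{s_{\bar N}S_{\bar N}}+s_{\bar N}/\delta^3$ such that, for all $N\le\bar N$,
\[
\norm{\hat hy-f}^2\le(1+C\delta)\min_{h\in\Hs_N}\risk(hy,f)+C\Xi .
\]
\end{lemma}

\begin{proof}
The inequality $U(\hat h)\le U(\one_{[1,N]})$ gives $\norm{(1-\hat h)y_{\le N}}^2\le2S_N$. Since $\hat hy-f=\xi-(1-\hat h)y$, the first claim follows.

For the second claim, let all sums run over $k\le\bar N$ and put $\Xi=\Xi_1+\Xi_2$, where
\[
\Xi_1=\max_{0\le n\le\bar N}\Bigl|\sum_{k\le n}(\xi_k^2-s_k)\Bigr|,\qquad\Xi_2=\max_{0\le n\le\bar N}\Bigl(\Bigl|\sum_{k>n}f_k\xi_k\Bigr|-\delta^3\sum_{k>n}f_k^2\Bigr).
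\]
Doob's $L^2$ inequality gives $\E\Xi_1\le3\sqrt{s_{\bar N}S_{\bar N}}$. With $\theta=2\delta^3/s_{\bar N}$, the processes $\exp(\theta\sum_{k>n}(\pm f_k\xi_k-\delta^3f_k^2))$ are supermartingales as $n$ decreases. Hence $\P\{\Xi_2>u\}\le2e^{-\theta u}$ and $\E\Xi_2\le s_{\bar N}/\delta^3$.

For $h\in\Hs_{\bar N}$ write $\risk_h=\risk(hy,f)=\norm{(1-h)f}^2+\sum h_k^2s_k$ and $U'(h)=U(h)+\norm f^2+2\sum f_k\xi_k$. Expanding the squares,
\begin{align*}
\norm{hy-f}^2-\risk_h&=\sum h_k^2(\xi_k^2-s_k)-2\sum\bigl[(1-h_k)-(1-h_k)^2\bigr]f_k\xi_k,\\
U'(h)-\risk_h&=-\sum(2h_k-h_k^2)(\xi_k^2-s_k)+2\sum(1-h_k)^2f_k\xi_k .
\end{align*}
On $[1,\bar N]$, the sequences $h^2$ and $2h-h^2$ are convex combinations of indicators of intervals $[1,n]$, $0\le n\le\bar N$. Likewise $1-h$ and $(1-h)^2$ are convex combinations of indicators of intervals $(n,\bar N]$. Also $\delta^2(1-h_k)\le(1-h_k)^2$. Both right sides are therefore at most $4\Xi+4\delta\risk_h$ in absolute value. As $\hat h$ minimizes $U'$ over $\Hs_N$, the claim follows.
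\end{proof}

The last lemma is a version of Pinsker's theorem \cite{Pi80} that is uniform over spectra and ellipsoids. We use Anderson's inequality: a centered Gaussian vector $\zeta$ satisfies $\P\{\norm{\zeta+v}\le u\}\le\P\{\norm\zeta\le u\}$ for all $v$ and $u$.

\begin{lemma}[Uniform Pinsker bound]\label{l:pinsker}
Let $R=R_m\ge\psi$ and $N=N_m$. Then
\[
\min_{h\in\Hs_N}\risk(hy,\W)\le\psi+C\delta R+A_{N+1}\one\{S_{N+1}\le R/\delta^2\}.
\]
\end{lemma}

\begin{proof}
Let $N'=N+1$ if $S_{N+1}>R/\delta^2$, and $N'=N$ otherwise. If $N'=0$, take $h=0$. If not, choose $\mu>0$ such that $t_k=s_k(\sqrt{A_k/\mu}-1)_+$ satisfies $\sum_{k\le N'}t_k/A_k=1$. For $k\le N'$ put $h_k=t_k/(s_k+t_k)=(1-\sqrt{\mu/A_k})_+$. Then $(1-h_k)^2A_k\le\mu$, and
\[
P:=\sum_{k\le N'}s_kh_k=\mu+\sum_{k\le N'}s_kh_k^2 .
\]
Since $s_kh_k\le\min\{s_k,t_k\}$, we have $P\le S_n+A_{n+1}$ for all $n$. So $P\le2\Gamma(0)\le6R$ by Lemma~\ref{l:basic}. If $N'=N+1$, then $h_{N+1}^2S_{N+1}\le P$ gives $h_{N+1}\le3\delta$. In that case $A_{N+1}\le\mu/(1-3\delta)^2$ and $t_{N+1}/s_{N+1}\le4\delta$.

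The filter $h_{\le N}$ has maximal risk at most $\max\{\mu,A_{N+1}\}+P-\mu$. This is at most $P+C\delta R$ if $N'=N+1$, and at most $P+A_{N+1}$ otherwise. Rounding its entries up to multiples of $\delta^2$ produces an element of $\Hs_N$. This does not increase the bias, and it adds at most $2\delta^2\sqrt{PS_N}+\delta^4S_N\le C\delta R$ to the variance. It remains to prove $P\le\psi+C\delta R$.

Let $I=\{k\le N:t_k/A_k\le\delta^3\}$. The other indices $k\le N$ number at most $\delta^{-3}$ and contribute at most $\delta^9R$ to $P$. Draw independent $f_k\sim\mathcal N(0,(1-\delta)t_k)$ for $k\in I$. If $N'=N+1$, let $f_{N+1}=\pm\sqrt{(1-\delta)t_{N+1}}$ with an independent random sign. Set all other coordinates to zero. The event $E=\{f\in\W\}$ depends only on $f_I$, and $\P(E^c)\le2\delta$ by Chebyshev's inequality.

Given the data, the $f_k$ with $k\in I$ are independent Gaussians with variances $\pi_k\in[(1-\delta)s_kh_k,\,s_kh_k]$. Thus $\pi_k\le\delta^{12}R$ and $B=\sum_I\pi_k\le6R$. For any estimator put $D=\norm{(\hat f-f)_I}^2$. Anderson's inequality, applied conditionally on the data, gives
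\[
\E[D\one_E]\ge\E\min\{D,B\}-2\delta B\ge\E\min\Bigl\{\sum_I\pi_kG_k^2,\,B\Bigr\}-2\delta B\ge B-\Bigl(2\sum_I\pi_k^2\Bigr)^{1/2}-2\delta B .
\]
The right side is at least $B-C\delta R$. If $N'=N+1$, condition on $f_I$ and on all observations except $y_{N+1}$. Then \eqref{e:two} gives
\[
\E\bigl[(\hat f_{N+1}-f_{N+1})^2\one_E\bigr]\ge(1-2\delta)(1-\delta)e^{-4\delta}t_{N+1}\ge(1-C\delta)s_{N+1}h_{N+1}.
\]
Adding these bounds yields $\risk(\hat f,\W)\ge\E[\norm{\hat f-f}^2\one_E]\ge P-C\delta R$ for every estimator.
\end{proof}

\end{document}
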